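\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cu}{\mathcal U}
\newcommand{\cw}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\bfk}{\mathbf k}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\HD}{\mathcal H_\Delta}
\newcommand{\tHD}{\widetilde{\mathcal H}_\Delta}
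\newcommand{\iH}{{}^\imath\widetilde{\mathcal H}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[$\imath$Quantum groups via $\Delta$-Hall algebras: a short proof]{A short proof of the realization of $\imath$quantum groups via $\Delta$-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lin and Ruan attached a $\Delta$-Hall algebra to a finitary hereditary abelian category and used it to realize split $\imath$quantum groups. We give a short proof of their main results. One short exact sequence shows that taking homology turns the Hall product of $1$-periodic complexes into the $\Delta$-Hall product. This yields associativity without Green's formula. It also yields the isomorphisms with the $1$-periodic derived Hall algebra and with the $\imath$Hall algebra.

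For a quiver without loops, we deduce the realization of the (universal) $\imath$quantum group from a $q$-boson relation and the Ringel--Green theorem. No $\imath$Serre relation has to be checked in a Hall algebra.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Ringel \cite{R} and Green \cite{G}, the Hall algebra of a quiver contains half of a quantum group. Bridgeland \cite{Br} obtained the whole quantum group from $2$-periodic complexes. With $1$-periodic complexes one obtains instead the split $\imath$quantum groups of Letzter and Kolb \cite{Let,Ko}. Lu--Wang \cite{LW1,LW2} proved this for the universal $\imath$quantum group by means of $\imath$Hall algebras, and Chen--Lu--Ruan \cite{CLuR} passed from there to the $1$-periodic derived Hall algebra of Xu--Chen \cite{XC}.

Chen--Lin--Ruan \cite{CLinR} then defined the $\Delta$-Hall algebra $\HD(\ca)$ and its extended version $\tHD(\ca)$ by counting inside the hereditary category $\ca$ itself. Their main results are as follows. Here $v=\sqrt q$, and the definitions are recalled in the body of the paper.

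\begin{mainthm}[\cite{CLinR}]
Let $\ca$ be an essentially small hereditary abelian category, linear over $\bfk=\mathbb F_q$, with finite $\Hom$ and $\Ext^1$ spaces.
\begin{enumerate}
\item $\HD(\ca)$ and $\tHD(\ca)$ are associative algebras with unit.
\item $\HD(\ca)$ is isomorphic to the $1$-periodic derived Hall algebra $\cd\ch_1(\ca)$, and $\tHD(\ca)$ is isomorphic to the $\imath$Hall algebra $\iH(\ca)$.
\item If $\ca={\rm rep^{nil}}(\bfk Q)$ for a quiver $Q$ without loops, then the $\imath$quantum group $\Ui$ and the universal $\imath$quantum group $\tUi$ of $Q$ at $v=\sqrt q$ embed into $\HD(\ca)$ and $\tHD(\ca)$ respectively. For a Dynkin quiver both embeddings are isomorphisms.
\end{enumerate}
\end{mainthm}

In \cite{CLinR}, part (1) is proved by expanding both triple products with Green's formula. Part (2) uses the basis theorem for $\imath$Hall algebras and the product formulas of \cite{CLuR}. Part (3) is transported from \cite{LW2,CLuR}, so it depends on the long verification of the $\imath$Serre relation in the $\imath$Hall algebra in \cite{LW2}.

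The closest later work is on $\imath$Hopf algebras \cite{CR,CLPRW}. There a product of the same shape is defined on a Hopf algebra with a pairing, and its associativity takes a few lines. For a Hall algebra, however, the required bialgebra axiom is Green's formula. The paper \cite{CLPRW} also identifies the $\imath$Hopf algebra of a quantum Borel with $\tUi$, by embedding it into a Drinfeld double. Another route is due to Zhang \cite{Z2}, who builds periodic Hall algebras from the derived Hall numbers of $\cd^b(\ca)$.

Our purpose is to prove the Main Theorem without these tools. The ordinary Hall algebra of $1$-periodic complexes is associative because it counts filtrations. We map it to $\tHD(\ca)$ by taking homology, and we read off from the exact sequence \eqref{eq:key} that this map respects multiplication by objects of $\ca$. That is the entire proof of (1). It needs no coproduct, derived category or localization. The same sequence gives (2), and the basis theorem for $\iH(\ca)$ comes out as a consequence. For (3), we write multiplication by a simple module as the sum of a creation and an annihilation operator. Their commutation relation produces the homomorphism directly. Part (3) alone uses the classical Ringel--Green theorem on $\U^+$, whose usual proof does involve Green's formula. No result on $\imath$Hall algebras or $\imath$quantum groups is assumed.

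Several ideas are borrowed. Lin--Peng \cite{LP} and Zhang \cite{Z1} deduced Green's formula from the associativity of modified and of derived Hall algebras, so the use of complexes to prove identities in $\ca$ is not new. For two stalk complexes, Proposition \ref{prop:pi} amounts to the multiplication formula of \cite{LW2,CLuR}. The vanishing of $\Ext^2$ and the roof of epimorphisms in \S\ref{sub:iHall} occur, with other proofs, in \cite[\S2.3]{LRW}. The relation in Lemma \ref{lem:boson} is that of Kashiwara's $q$-boson algebra \cite{Ka}. Its use for $\imath$quantum groups follows the star product method of Kolb--Yakimov \cite{KY}, and the final filtration argument is that of \cite{LW2}. Explicit $\imath$Serre relations are known from \cite{CLW,CKY}; see also \cite{Ca} for a proof by the adjoint action. We need only the existence of such a relation. The short proof in Lemma \ref{lem:serre} takes from \cite{CLW} the reduction, by a symmetry, to one summand of $B_j$.

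Sections 2, 3 and 4 prove parts (1), (2) and (3) in turn. Section 4 does not depend on Section 3.

\section{Associativity of $\Delta$-Hall algebras}

In this section we rewrite the $\Delta$-Hall product as a sum over morphisms, and then recognize it as the homology of a Hall product. Throughout the paper $\ca$ is as in the Main Theorem, and algebras are over $\Q(v)$ with $v=\sqrt q$. We write $a_M=|\Aut M|$, we write $\widehat M$ for the class of $M$ in $K_0(\ca)$, and $\lr{M,N}=\dim\Hom_\ca(M,N)-\dim\Ext^1_\ca(M,N)$ is the Euler form. Since $\ca$ is hereditary, the Euler form is bilinear on $K_0(\ca)$, and
\begin{equation}\label{eq:her}
\Ext^1_\ca(A,Z)\longrightarrow\Ext^1_\ca(N,L)\ \text{ is onto whenever }N\hookrightarrow A\text{ and }Z\twoheadrightarrow L.
\end{equation}

\subsection{Ringel--Hall algebras and $\Delta$-Hall algebras}

For any essentially small abelian category with finite $\Hom$ and $\Ext^1$ groups, the \emph{Ringel--Hall algebra} has the isomorphism classes as a basis and the associative product
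\[
[X]\diamond[Y]=\frac1{|\Hom(X,Y)|}\sum_{\xi\in\Ext^1(X,Y)}[E_\xi],
\]
where $E_\xi$ is the middle term of $\xi$; see \cite{R,Br}. Let $F^M_{NL}$ be the number of subobjects of $M$ isomorphic to $L$ with quotient isomorphic to $N$. The Riedtmann--Peng formula says that the coefficient of $[M]$ in $[N]\diamond[L]$ is $F^M_{NL}\,a_Na_L/a_M$.

Following \cite{CLinR}, let $\tHD(\ca)$ be the free module with basis $\Iso(\ca)$ over the group algebra of $K_0(\ca)$. We denote the basis of this group algebra by $K_\alpha$, and abbreviate $K_{\widehat I}$ to $K_I$. The product on $\tHD(\ca)$ is bilinear over the group algebra, and
\begin{equation}\label{eq:def}
[A]*[B]=\sum_{[L],[I],[N],[M]}v^{\lr{L,I,N}}\,\frac{a_La_Ia_N}{a_M}\,F^B_{LI}F^M_{NL}F^A_{IN}\,[M]K_I,
\end{equation}
where $\lr{L,I,N}=\lr{L,I}+\lr{I,I}+\lr{I,N}-\lr{L,N}$. Setting all $K_\alpha=1$ gives the \emph{$\Delta$-Hall algebra} $\HD(\ca)$, whose structure constants are the $\Delta$-Hall numbers. (For the extended algebra, \cite{CLinR} assumes $K_0(\ca)$ free and writes $\widehat I$ as $(\widehat A+\widehat B-\widehat M)/2$. We do not need this assumption.)

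We rescale the basis and introduce the average extension of $N$ by $L$:
\[
\br M=v^{-\lr{M,M}}[M],\qquad e(N,L)=\frac1{|\Ext^1_\ca(N,L)|}\sum_{\xi\in\Ext^1_\ca(N,L)}\br{E_\xi}.
\]

\begin{lemma}\label{lem:prod}
For $A,B\in\ca$,
\begin{equation}\label{eq:prod}
\br A*\br B=v^{-\lr{A,B}}\sum_{f\in\Hom_\ca(A,B)}e(\Ker f,\Coker f)\,K_{\im f}.
\end{equation}
\end{lemma}

\begin{proof}
There are $a_IF^A_{IN}F^B_{LI}$ morphisms $A\to B$ with kernel, image and cokernel isomorphic to $N$, $I$ and $L$. By the Riedtmann--Peng formula, $\sum_{[M]}\frac{a_La_N}{a_M}F^M_{NL}\br M=v^{-2\lr{N,L}}e(N,L)$. Since $\widehat A=\widehat I+\widehat N$, $\widehat B=\widehat L+\widehat I$ and $\widehat M=\widehat N+\widehat L$, the total exponent of $v$ is
\[
\lr{L,I,N}-2\lr{N,L}+\lr{M,M}-\lr{A,A}-\lr{B,B}=-\lr{A,B}.\qedhere
\]
\end{proof}

\subsection{Homology of $1$-periodic complexes}

Let $\cc=\cc_1(\ca)$ be the abelian category of pairs $Y=(Y,d)$ with $Y\in\ca$, $d\in\End Y$ and $d^2=0$. Put $H(Y)=\Ker d/\im d$. We regard objects of $\ca$ as \emph{stalk complexes}, with $d=0$. The Euler form of two complexes always means that of the underlying objects of $\ca$.

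\begin{lemma}\label{lem:key}
Let $A\in\ca$ and $(Y,d)\in\cc$, and put $Z=\Ker d$. There is an exact sequence, natural in $A$ and $Y$,
\begin{equation}\label{eq:key}
0\longrightarrow\Ext^1_\ca(A,Z)\longrightarrow\Ext^1_\cc(A,Y)\overset{\delta}{\longrightarrow}\Hom_\ca(A,H(Y))\longrightarrow0.
\end{equation}
The first map is the pushout along $Z\subseteq Y$, and $\delta$ takes the connecting morphism.
\end{lemma}

\begin{proof}
An extension $\xi$ of $A$ by $Y$ in $\cc$ is the same as an extension $0\to Y\to E\to A\to0$ in $\ca$ together with a morphism $D\colon E\to Z$ extending $d$. Here $D$ is the differential of $E$, and it induces $\delta(\xi)\colon E/Y\to Z/\im d$.

If $\delta(\xi)=0$, then $\im D=\im d$, so $E=Y+\Ker D$. Hence
\begin{equation}\label{eq:cycles}
0\longrightarrow Z\longrightarrow\Ker D\longrightarrow A\longrightarrow0
\end{equation}
is exact, and $\xi$ is its pushout. Conversely, the pushout of $\eta\in\Ext^1_\ca(A,Z)$ lies in $\Ker\delta$, and \eqref{eq:cycles} recovers $\eta$ from it. This proves exactness at the first two terms.

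Given $f\colon A\to H(Y)$, pull back $0\to\im d\to Z\to H(Y)\to0$ along $f$. By \eqref{eq:her}, the result is the pushout along $d\colon Y\twoheadrightarrow\im d$ of some extension $0\to Y\to E\to A\to0$. This provides a morphism $D\colon E\to Z$ which extends $d$ and induces $f$.
\end{proof}

Every complex is an extension of the stalk complexes $\im d$ and $\Ker d$. So \eqref{eq:key} shows that $\Ext^1_\cc$ is finite. Let $\ch(\cc)$ be the Ringel--Hall algebra of $\cc$ with the twisted product $[X]*[Y]=v^{\lr{X,Y}}[X]\diamond[Y]$, which is again associative. Define a linear map
\[
\pi\colon\ch(\cc)\longrightarrow\tHD(\ca),\qquad[(Y,d)]\longmapsto\br{H(Y)}\,K_{\im d}.
\]

\begin{proposition}\label{prop:pi}
For $A\in\ca$ and $y\in\ch(\cc)$,
\[
\pi([A]*y)=\br A*\pi(y),\qquad\pi(y*[A])=\pi(y)*\br A.
\]
\end{proposition}

\begin{proof}
Replacing $\ca$ by $\ca^{\rm op}$ reverses the product of $\ch(\cc)$ and the product \eqref{eq:prod}, and does not change $\pi$. So it suffices to prove the first identity, with $y=[Y]$. We keep the notation of Lemma \ref{lem:key} and its proof.

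Fix $f\colon A\to H(Y)$ with kernel $N$ and cokernel $L$, and let $\xi\in\delta^{-1}(f)$. Then $\im D$ is the preimage of $\im f$ in $Z$. Thus $Z/\im D=L$ and $K_{\im D}=K_{\im f}K_{\im d}$. The restriction $\xi|_N$ is killed by $\delta$, so it belongs to $\Ext^1_\ca(N,Z)$. As such it has middle term $\Ker D$, by \eqref{eq:cycles}, because $\Ker D$ lies in the preimage of $N$. Consequently $H(E_\xi)=\Ker D/\im D$ is the middle term of the image $\bar\xi$ of $\xi|_N$ in $\Ext^1_\ca(N,L)$.

The fibre $\delta^{-1}(f)$ is a coset of $\Ext^1_\ca(A,Z)$. Adding $\eta\in\Ext^1_\ca(A,Z)$ to $\xi$ adds to $\bar\xi$ the image of $\eta$ under the surjection \eqref{eq:her}. Hence, as $\xi$ runs through the fibre, $\bar\xi$ takes every value in $\Ext^1_\ca(N,L)$ equally often. Since $\Hom_\cc(A,Y)=\Hom_\ca(A,Z)$, we obtain
\[
\pi([A]*[Y])=v^{\lr{A,Y}}\frac{|\Ext^1_\ca(A,Z)|}{|\Hom_\ca(A,Z)|}\sum_{f\colon A\to H(Y)}e(\Ker f,\Coker f)\,K_{\im f}K_{\im d}.
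\]
The scalar in front is $v^{\lr{A,Y}-2\lr{A,Z}}=v^{-\lr{A,H(Y)}}$. By \eqref{eq:prod}, the right-hand side is $\br A*\pi([Y])$.
\end{proof}

\begin{theorem}\label{thm:assoc}
$\tHD(\ca)$ and $\HD(\ca)$ are associative algebras with unit $[0]$.
\end{theorem}

\begin{proof}
For $A,B,C\in\ca$, Proposition \ref{prop:pi} gives
\[
(\br A*\br B)*\br C=\pi([A]*[B]*[C])=\br A*(\br B*\br C).
\]
By \eqref{eq:prod}, $[0]$ is a unit. Setting $K_\alpha=1$ gives the statement for $\HD(\ca)$.
\end{proof}

\section{Derived Hall algebra and $\imath$Hall algebra}

In this section we deduce part (2) of the Main Theorem from Lemma \ref{lem:key} and Proposition \ref{prop:pi}.

\subsection{Comparison with $1$-periodic derived Hall algebras}

Let $\cd$ be the $1$-periodic derived category of $\ca$. It is equivalent to the orbit category $\cd^b(\ca)/[1]$; see \cite[\S2.3]{LRW}. Thus every complex is isomorphic in $\cd$ to its homology, and for $A,B,M\in\ca$ we have $B[1]=B$ and
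\[
\Hom_\cd(A,B)\cong\Hom_\ca(A,B)\oplus\Ext^1_\ca(A,B),\qquad|\Aut_\cd M|=a_M|\Ext^1_\ca(M,M)|.
\]
The algebra $\cd\ch_1(\ca)$ of \cite{XC} has a basis $u_{[M]}$ indexed by $\Iso(\ca)$. Put
\[
w_M=\frac{|\Aut_\cd M|}{|\End_\cd M|^{1/2}}\,u_{[M]}=v^{-\lr{M,M}}a_M\,u_{[M]}.
\]
Written in Riedtmann--Peng form (see \cite[Corollary 2.7]{XC}, or the definition as recalled in \cite[\S3.1]{CLinR}), the product of $\cd\ch_1(\ca)$ is
\begin{equation}\label{eq:DH}
w_A*w_B=|\Hom_\cd(A,B)|^{-1/2}\sum_{g\in\Hom_\cd(A,B)}w_{H(\Cone g)}.
\end{equation}

\begin{proposition}
The map $u_{[M]}\mapsto[M]/a_M$ is an algebra isomorphism $\cd\ch_1(\ca)\to\HD(\ca)$.
\end{proposition}

\begin{proof}
The map sends $w_M$ to $\br M$. Since $v^{\lr{A,B}}/|\Hom_\ca(A,B)|=|\Hom_\cd(A,B)|^{-1/2}$, Proposition \ref{prop:pi} gives in $\HD(\ca)$
\[
\br A*\br B=|\Hom_\cd(A,B)|^{-1/2}\sum_{\xi\in\Ext^1_\cc(A,B)}\br{H(E_\xi)}.
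\]
The canonical homomorphism $\Ext^1_\cc(A,B)\to\Hom_\cd(A,B[1])$ sends $\xi$ to a morphism with cone $E_\xi[1]$. In view of \eqref{eq:DH}, it remains to see that it is bijective. The two groups have the same order by \eqref{eq:key}. If $\xi$ is sent to zero, then $E_\xi\to A$ is a split epimorphism in $\cd$, and so $H(E_\xi)\to A$ is one in $\ca$. Then $\delta(\xi)=0$, so $E_\xi$ has zero differential. Hence $E_\xi=H(E_\xi)$ and $\xi=0$.
\end{proof}

\subsection{Comparison with $\imath$Hall algebras}\label{sub:iHall}

Let $\mathcal I$ be the ideal of $\ch(\cc)$ generated by the differences $[X]-[Y]$ with $H(X)\cong H(Y)$ and $\widehat{\im d_X}=\widehat{\im d_Y}$. The \emph{$\imath$Hall algebra} $\iH(\ca)$ is obtained from $\ch(\cc)/\mathcal I$ by inverting the classes of acyclic complexes. (In \cite{CLinR} the twist is applied last. The order does not matter, since the generators of $\mathcal I$ and the inverted elements are homogeneous for the $K_0(\ca)$-grading.)

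\begin{lemma}\label{lem:acyclic}
Let $0\to T\to W\to Y\to0$ be exact in $\cc$, with $T$ acyclic. Then for all $X\in\cc$,
\[
\pi([X]*[W])=\pi([X]*[Y])\,K_{\im d_T}.
\]
\end{lemma}

\begin{proof}
For any complex $U\supseteq T$ we have $H(U)\cong H(U/T)$, and $\im d_U\to\im d_{U/T}$ is onto with kernel $T\cap\im d_U=\im d_T$. Therefore
\begin{equation}\label{eq:quot}
\pi([U])=\pi([U/T])\,K_{\im d_T},
\end{equation}
and $\Ker d_U\to\Ker d_{U/T}$ is onto. We claim that
\begin{equation}\label{eq:ext2}
\Ext^2_\cc(X,T)=0,\qquad v^{\lr{X,T}}|\Ext^1_\cc(X,T)|=|\Hom_\cc(X,T)|.
\end{equation}
By the long exact sequence we may assume that $X=A$ is a stalk complex. The second equality then follows from \eqref{eq:key}, as $\widehat T=2\,\widehat{\Ker d_T}$. A Yoneda class $0\to T\to U\to U'\to A\to0$ lies in the image of the connecting map $\Ext^1_\cc(A,U/T)\to\Ext^2_\cc(A,T)$. This map is zero, because $\Ext^1_\cc(A,U)\to\Ext^1_\cc(A,U/T)$ is onto by \eqref{eq:key} and \eqref{eq:her}. The claim follows.

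By \eqref{eq:ext2} and the long exact sequence, $\Ext^1_\cc(X,W)\to\Ext^1_\cc(X,Y)$ is onto, with fibres of size $v^{-\lr{X,T}}|\Hom_\cc(X,W)|/|\Hom_\cc(X,Y)|$. It replaces a middle term $E$ by $E/T$. The lemma now follows from \eqref{eq:quot}.
\end{proof}

\begin{proposition}
The map $\pi$ is an algebra homomorphism. It induces an isomorphism
\[
\iH(\ca)\longrightarrow\tHD(\ca),\qquad[M]*[K_\alpha]\longmapsto v^{-\lr{M,M}}[M]K_\alpha.
\]
Here $[K_\alpha]=[T]*[T']^{-1}$ for acyclic $T,T'$ with $\alpha=\widehat{\im d_T}-\widehat{\im d_{T'}}$.
\end{proposition}

\begin{proof}
Fix $X\in\cc$. The identity $\pi([X]*[Y])=\pi([X])*\pi([Y])$ holds for stalk complexes $Y$ by Proposition \ref{prop:pi}. If $W\to Y$ is an epimorphism with acyclic kernel, then by Lemma \ref{lem:acyclic} and \eqref{eq:quot} it holds for $W$ if and only if it holds for $Y$. So, given $(Y,d)$, it suffices to find two such epimorphisms $Y\leftarrow W\to H(Y)$.

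By \eqref{eq:key} there is an extension $0\to(Y,-d)\to E\to H(Y)\to0$ whose connecting morphism is the identity. Then $E$ is acyclic. Let $W=E\oplus Y$ with differential $(x,y)\mapsto(d_Ex+y,dy)$. The projection $W\to Y$ has kernel $E$. The projection $W\to E/Y=H(Y)$ has as kernel the cone of an identity map, which is also acyclic. Hence $\pi$ is a homomorphism.

By the definition of $\pi$, its kernel is spanned by the generators of $\mathcal I$. As the kernel is an ideal, it equals $\mathcal I$. Thus $\ch(\cc)/\mathcal I$ is the image of $\pi$, which is the span of the elements $\br MK_N$ with $M,N\in\ca$. The acyclic classes become the central elements $K_N$, and inverting these gives $\tHD(\ca)$.
\end{proof}

\section{$\Delta$-Hall algebra and (universal) $\imath$quantum group}

In this section we prove part (3) of the Main Theorem, treating the two versions together. Let $Q$ be a quiver without loops, with vertex set $\I$. Let $\ca={\rm rep^{nil}}(\bfk Q)$, with simple objects $S_i$ $(i\in\I)$. The Cartan matrix of $Q$ is given by $c_{ij}=\lr{S_i,S_j}+\lr{S_j,S_i}$, and $\lr{S_i,S_i}=1$. For $n\in\mathbb Z$ put $[n]=(v^n-v^{-n})/(v-v^{-1})$.

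\subsection{$\imath$Quantum groups of split type}

All quantum groups are taken at $v=\sqrt q$. The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $\widetilde K_i,\widetilde K_i'$ $(i\in\I)$. Conjugation by $\widetilde K_i$, or by $(\widetilde K_i')^{-1}$, multiplies $E_j$ by $v^{c_{ij}}$ and $F_j$ by $v^{-c_{ij}}$. The remaining relations are
\[
E_iF_j-F_jE_i=\delta_{ij}\frac{\widetilde K_i-\widetilde K_i'}{v-v^{-1}}
\]
and the quantum Serre relations for the $E_i$ and for the $F_i$. The algebra $\U$ is the quotient by $\widetilde K_i\widetilde K_i'=1$. Let $\cu$ be either of them, and put
\[
\begin{array}{llll}
G_i=E_i\widetilde K_i',&J_i=(\widetilde K_i')^2,&k_i=\widetilde K_i\widetilde K_i'&\text{ if }\cu=\tU,\\[3pt]
G_i=\varsigma E_i\widetilde K_i',&J_i=\varsigma(\widetilde K_i')^2,&k_i=\varsigma&\text{ if }\cu=\U.
\end{array}
\]
Here $\varsigma=-q^{-1}$, the parameter implicit in the normalization of \cite{CLinR}. The subalgebra $\Lambda=\Q(v)[k_i^{\pm1}\mid i\in\I]$ is central. Let $\cu^\imath$ be the $\Lambda$-subalgebra generated by
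\[
B_i=F_i+G_i\qquad(i\in\I).
\]
This is $\tUi$ in the first case and $\Ui$ in the second. In both cases
\begin{equation}\label{eq:FG}
F_iG_j=v^{-c_{ij}}G_jF_i+\delta_{ij}\frac{J_i-k_i}{v-v^{-1}},\qquad J_iG_j=v^{-2c_{ij}}G_jJ_i.
\end{equation}

For a word $w=i_1\cdots i_n$ in $\I$, write $|w|=n$ and $G_w=G_{i_1}\cdots G_{i_n}$, and likewise for other symbols. Let $\cu^0$ be the Cartan part of $\cu$. Then $G_w$ is $E_w$ times a unit of $\cu^0$ which does not depend on the order of the letters. So the subalgebra $\cg$ generated by the $G_i$ is, like $\U^+$, presented by the quantum Serre relations, and the triangular decomposition reads $\cu=\cg\otimes\cu^0\otimes\U^-$. When the defining relations of $\cu$ are written in terms of the $G_i$, as in \eqref{eq:FG}, they show that there is an anti-automorphism $\sigma$ of $\cu$ which fixes $\cu^0$ pointwise and exchanges $F_i$ and $G_i$. It fixes each $B_i$.

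\begin{lemma}\label{lem:serre}
Let $\cw$ be a set of words such that $\{G_w\mid w\in\cw\}$ is a basis of $\cg$. Then $\{B_w\mid w\in\cw\}$ spans $\cu^\imath$ over $\Lambda$.
\end{lemma}

\begin{proof}
By induction on the length of words, it suffices to show that $B_i$ and $B_j$ $(i\ne j)$ satisfy the quantum Serre relation modulo a $\Lambda$-combination of shorter words. Put
\[
m=1-c_{ij},\qquad t_n=v^{m-1-2n},\qquad\gamma_n=t_{n-1}[n][m-n]\,k_i.
\]
Define $X_{-1}=0$, $X_0=G_j$ and $X_{n+1}=G_iX_n-t_nX_nG_i$ for $n\ge0$. The quantum Serre relation says that $X_m=0$. We claim that
\begin{equation}\label{eq:FX}
F_iX_n-t_nX_nF_i=\gamma_nX_{n-1}.
\end{equation}
For $n=0$ this is \eqref{eq:FG}. Assume it for $n$. Using \eqref{eq:FG} and $J_iX_n=t_n^2X_nJ_i$, we get
\begin{align*}
F_iX_{n+1}-t_{n+1}X_{n+1}F_i&=v^{-2}\gamma_nX_n+\frac{(J_i-k_i)X_n-t_n^2X_n(J_i-k_i)}{v-v^{-1}}\\
&=t_n\big([n][m-n]+[m-1-2n]\big)k_iX_n=\gamma_{n+1}X_n.
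\end{align*}

Define polynomials $P_n\in\Lambda[x,y]$ by
\[
P_{-1}=0,\qquad P_0=1,\qquad P_{n+1}=(x-t_ny)P_n-\gamma_nP_{n-1}.
\]
Let $x$ and $y$ act on $\cu$ as left and right multiplication by $B_i$. Then \eqref{eq:FX} gives $X_n=P_n(x,y)G_j$. Hence $P_m(x,y)G_j=0$, and applying $\sigma$ gives $P_m(y,x)F_j=0$.

Now $P_m$ is the determinant of a tridiagonal matrix with diagonal entries $x-t_ny$ $(0\le n<m)$, in which the entries at $(n-1,n)$ and $(n,n-1)$ have product $\gamma_n$. Divide row $n$ by $-t_n$ for each $n$. Since $t_n^{-1}=t_{m-1-n}$, the determinant is multiplied by $(-1)^m$, the diagonal entries become $y-t_{m-1-n}x$, and the products become $\gamma_{m-n}$. Reversing the order of rows and columns, we find $P_m(y,x)=(-1)^mP_m(x,y)$. Therefore
\[
P_m(x,y)B_j=P_m(x,y)F_j+P_m(x,y)G_j=0.
\]
The part of greatest length in this relation is $\prod_{n=0}^{m-1}(x-t_ny)B_j$, which is the quantum Serre polynomial in $B_i$ and $B_j$.
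\end{proof}

\subsection{Realization of (universal) $\imath$quantum groups}

Let $\fh=\tHD(\ca)$ if $\cu=\tU$, and $\fh=\HD(\ca)$ if $\cu=\U$. In the second case read $K_\alpha=1$. We make $\fh$ a $\Lambda$-algebra by $k_i\mapsto-q^{-1}K_{S_i}$. As the $\widehat S_i$ form a basis of $K_0(\ca)$, the $\br M$ form a $\Lambda$-basis of $\fh$.

Put $b_i=\br{S_i}/(1-q)$. Separating the zero morphism from the others in \eqref{eq:prod}, we see that left multiplication by $b_i$ is $g_i+f_i$, where $g_i$ and $f_i$ are the $\Lambda$-linear operators
\[
g_i\br M=\frac{v^{-\lr{S_i,M}}}{1-q}\,e(S_i,M),\qquad
f_i\br M=\frac{v^{-\lr{S_i,M}}}{1-q}\,K_{S_i}\sum_{0\ne h\colon S_i\to M}\br{\Coker h}.
\]
The operator $g_i$ is left multiplication by $b_i$ for the product $\br A\circ\br B=v^{-\lr{A,B}}e(A,B)$. This is the usual twisted Ringel--Hall product $v^{\lr{A,B}}\diamond$ of $\ca$, written in the symbols $\br M$. We use the following classical result.

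\begin{theorem}[Ringel--Green; {\cite{R,G}, \cite[Theorem 3.16]{Sch}}]\label{thm:RG}
The assignment $E_i\mapsto[S_i]$ defines an embedding of $\U^+$, at $v=\sqrt q$, into the twisted Ringel--Hall algebra of ${\rm rep^{nil}}(\bfk Q)$. It is onto if $Q$ is a Dynkin quiver.
\end{theorem}

Thus the $g_i$ satisfy the quantum Serre relations, and the elements $g_w(1)$ with $w\in\cw$ are linearly independent over $\Lambda$. They span $\fh$ if $Q$ is Dynkin.

\begin{lemma}\label{lem:boson}
For $i,j\in\I$,
\[
f_ig_j=v^{-c_{ij}}g_jf_i-\delta_{ij}\frac{k_i}{v-v^{-1}}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=(q-1)^{-2}v^{-\lr{S_i,M}-\lr{S_j,M}-\lr{S_i,S_j}}K_{S_i}$. Then
\[
f_ig_j\br M=\frac{\lambda}{|\Ext^1_\ca(S_j,M)|}\sum_{\xi\in\Ext^1_\ca(S_j,M)}\ \sum_{0\ne h\colon S_i\to E_\xi}\br{\Coker h}.
\]
If $h$ factors through $M$, then $\Coker h$ is the middle term of the image of $\xi$ in $\Ext^1_\ca(S_j,M/\im h)$. By \eqref{eq:her}, these terms add up to
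\[
\lambda\sum_{0\ne h\colon S_i\to M}e(S_j,M/\im h)=v^{-c_{ij}}g_jf_i\br M.
\]
Otherwise the composite $S_i\to E_\xi\to S_j$ is an isomorphism, so $i=j$, $\xi=0$ and $\Coker h\cong M$. For $i=j$ there are $(q-1)|\Hom_\ca(S_i,M)|$ such morphisms $h$. They contribute
\[
\lambda(q-1)q^{\lr{S_i,M}}\br M=\frac{K_{S_i}}{v(q-1)}\br M=-\frac{k_i}{v-v^{-1}}\br M.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:real}
There are $\Q(v)$-algebra embeddings
\begin{align*}
\tUi&\longrightarrow\tHD(\ca),&B_i&\longmapsto\frac{-v^{-1}}{q-1}[S_i],\qquad k_i\longmapsto-q^{-1}K_{S_i},\\
\Ui&\longrightarrow\HD(\ca),&B_i&\longmapsto\frac{-v^{-1}}{q-1}[S_i].
\end{align*}
Both are isomorphisms if $Q$ is a Dynkin quiver.
\end{theorem}

\begin{proof}
We look for a $\Lambda$-algebra embedding $\Theta\colon\cu^\imath\to\fh$ with $\Theta(B_i)=b_i$. Consider the left module $\cu/\sum_i\cu F_i=\cg\otimes\cu^0$. It contains $V=\cg\otimes\Lambda[J]$, where $\Lambda[J]\subseteq\cu^0$ is the polynomial ring in the $J_i$. Each $F_i$ kills $1\otimes\cu^0$, so by \eqref{eq:FG} the space $V$ is stable under $G_i$, $J_i$ and $F_i$. Since the $g_i$ satisfy the quantum Serre relations, there is a $\Lambda$-linear map
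\[
\rho\colon V\longrightarrow\fh,\qquad G_w\otimes p(J)\longmapsto p(0)\,g_w(1).
\]
We have $\rho G_i=g_i\rho$ and $\rho J_i=0$. Moreover $\rho F_i=f_i\rho$. Indeed, both sides vanish on $1\otimes\Lambda[J]$, and if they agree at $z\in V$, then they agree at $G_jz$ by \eqref{eq:FG} and Lemma \ref{lem:boson}. Hence $\rho(B_iz)=b_i*\rho(z)$ for all $z\in V$. So the $\Lambda$-linear map
\[
\Theta(u)=\rho\big(u\cdot(1\otimes1)\big)\qquad(u\in\cu^\imath)
\]
sends $B_w$ to $b_w$ for every word $w$. By Theorem \ref{thm:assoc} it is an algebra homomorphism.

The operator $g_i$ raises the dimension of a representation by one, and $f_i$ lowers it by one. Therefore
\[
\Theta(B_w)\in g_w(1)+\sum_{\dim M<|w|}\Lambda\br M.
\]
By Theorem \ref{thm:RG}, the elements $\Theta(B_w)$ with $w\in\cw$ are linearly independent over $\Lambda$. Lemma \ref{lem:serre} now shows that $\Theta$ is injective. If $Q$ is Dynkin, each $\br M$ is a combination of the $g_w(1)$ with $|w|=\dim M$. So $\br M$ lies in the image of $\Theta$, by induction on $\dim M$.
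\end{proof}

\begin{remark}
One may instead define $\cu^\imath$ at $v=\sqrt q$ by specializing its Serre-type presentation, as in \cite{LW2}. That algebra maps onto the one used here, and it is spanned by the $B_w$ with $w\in\cw$. We have just seen that the images of these elements are independent, so the two definitions agree.
\end{remark}

\end{document}
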